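\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\C{\mathbb C}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }
\numberwithin{equation}{section}

\begin{document}

\title{UNIQUENESS OF MEROMORPHIC MAPPINGS:\\
UPPER AND LOWER BOUNDS\\
FOR THE NUMBER OF HYPERPLANES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that Smiley's uniqueness theorem for linearly nondegenerate
meromorphic mappings of $\C^m$ into $\C P^n$, $n\ge2$, holds with
$\min\{2n+2,\frac32n+85\}$ hyperplanes, multiplicities being ignored. For
algebraically nondegenerate mappings, $n+O(\sqrt n\log n)$ hyperplanes suffice.
We also construct examples showing that, for linearly nondegenerate mappings,
$(\frac{38}{37}-o(1))n$ hyperplanes do not suffice, even if all multiplicities
are counted.
\end{abstract}

\section{Introduction}

By the five value theorem of R.~Nevanlinna \cite{Ne}, a nonconstant meromorphic
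function on $\C$ is determined by the inverse images of five values.
H.~Fujimoto \cite{F1} obtained an analogue for mappings into $\C P^n$, with
$3n+2$ hyperplanes counted with multiplicities. Much of the later work aims at
using fewer hyperplanes and less information on the multiplicities.

Let $f,g$ be meromorphic mappings of $\C^m$ into $\C P^n$ which are linearly
nondegenerate, and let $H_1,\dots,H_q$ be hyperplanes in general position.
Write $v_{(f,H_j)}$ for the divisor $f^*H_j$ and $f^{-1}(H_j)$ for its support.
For $1\le l\le+\infty$, we say that $f$ and $g$ \emph{share $H_1,\dots,H_q$ up
to level $l$} if

\smallskip
(a) $\min\{v_{(f,H_j)},l\}=\min\{v_{(g,H_j)},l\}$ for all $j$,

(b) $\dim\big(f^{-1}(H_i)\cap f^{-1}(H_j)\big)\le m-2$ for all $i\ne j$,

(c) $f=g$ on $\bigcup_{j=1}^q f^{-1}(H_j)$, outside the indeterminacy loci.

\smallskip
\noindent The case $l=1$ was first treated by L.~Smiley.

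\head{Theorem A.} (\cite{Sm}) \textit{If $f$ and $g$ share $q\ge 3n+2$
hyperplanes up to level $1$, then $f\equiv g$.}

\medskip
G.~Dethloff and T.~V.~Tan lowered the coefficient of $n$ by raising the level.
The smallest number of hyperplanes in their main theorem is the following.

\head{Theorem B.} (\cite{DT1}, Corollary 3) \textit{If $n\ge2$ and $f$ and $g$
share $q>n+1+\sqrt{2n(n+1)}$ hyperplanes up to level $n$, then $f\equiv g$.}

\medskip
In \cite{DT2} they reached $2n+3$ hyperplanes at level $n$, and Z.~Chen and
Q.~Yan then brought the level down to $1$.

\head{Theorem C.} (\cite{CY}) \textit{If $f$ and $g$ share $q\ge 2n+3$
hyperplanes up to level $1$, then $f\equiv g$.}

\medskip
As far as we know, this is still the best bound. For $2n+2$ hyperplanes there
are results under further conditions on the multiplicities \cite{Q1,QQ}, and
S.~D.~Quang \cite{Q2} proved that for $n\ge2$ at most two mappings can share
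them up to level $1$.

Let $q(n)$ be the least $q$ for which Theorem A is true. Then $q(1)=5$. For
mappings of rank $n$, a theorem of S.~J.~Drouilhet \cite{Dr} gives uniqueness
with $n+4$ hyperplanes. So two questions arise:

\smallskip
+) Can one go below $2n+3$, and can the coefficient $2$ be lowered?

+) Is $q(n)\le n+4$, or at least $q(n)=n+o(n)$?

\smallskip
\noindent We answer the first question positively and the second negatively.

\head{Theorem 1.} \textit{Let $n\ge2$, and let $f,g$ be linearly nondegenerate
meromorphic mappings of $\C^m$ into $\C P^n$ which share $q$ hyperplanes up to
level $1$. If
$$q\ge\min\Big\{2n+2,\ \frac32\,n+85\Big\},$$
then $f\equiv g$.}

\head{Theorem 2.} \textit{There is an absolute constant $C_0$ with the
following property. Let $n\ge 2$, and let $f,g$ share
$q\ge n+C_0\sqrt n\log n$ hyperplanes up to level $1$. If one of the two
mappings is algebraically nondegenerate, then $f\equiv g$.}

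\head{Theorem 3.} \textit{Let $p$ be a prime and let $1\le u\le v$ be integers
with $3v+5u\le p-1$. Put $n=4p+2u+3v-3$. Then for every $m\ge1$ there are two
distinct linearly nondegenerate holomorphic mappings of $\C^m$ into $\C P^n$
which share $n+1+u$ hyperplanes up to level $+\infty$.}

\medskip
Theorems 1 and 3 show that $q(n)-n$ has exactly the order of $n$:

\head{Corollary.} \textit{As $n\to\infty$, we have
$\big(\frac{38}{37}-o(1)\big)n\le q(n)\le\frac32n+85$.}

\head{Remark.} We do not determine whether $q(n)/n$ has a limit, and we do not
claim that any of the constants above is optimal. The main theorem of
\cite{DT1} also allows one to disregard zeros of very high multiplicity. That
variant is not treated here.

\medskip
The proofs of Theorems 1 and 2 rest on an estimate for the number of points at
which several functions agree (Lemma 3.1). The idea of bounding such a greatest
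common divisor by a Wronskian of monomials is due to P.~Corvaja and U.~Zannier
\cite{CZ}, who worked in function fields. For functions without zeros and poles,
estimates of this kind are known from \cite{NWY,LW}. Products of the quotients
$(f,H_j)/(g,H_j)$ go back to \cite{F1}. The pairing of indices in Case 1 of
Section 3 comes from \cite{DT2,CY}, and the resulting case of equality was also
studied in \cite{QQ}.

\section{Preliminaries}

We first reduce Theorems 1 and 2 to $m=1$. Let $\Sigma$ be the union of the
indeterminacy loci of $f$ and $g$ and of the sets in (b). By interpolation there
is an entire curve $\gamma:\C\to\C^m$ with dense image. Replacing $\gamma(z)$ by
$\gamma(e^z)$, we may take it periodic. Since $\dim\Sigma\le m-2$, the set
$\Sigma-\gamma(\C)$ has measure zero. So after a translation $\gamma$ avoids
$\Sigma$. Then $f\circ\gamma$ and $g\circ\gamma$ satisfy (a), (b), (c) with
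$l=1$. By density, linear nondegeneracy, algebraic nondegeneracy and the
relation $f\not\equiv g$ are all preserved. The new curves are periodic, hence
transcendental.

Thus in Sections 2--4 we assume that \emph{$f\not\equiv g$ are linearly
nondegenerate transcendental curves $\C\to\C P^n$, $n\ge 2$, which share
$H_1,\dots,H_q$ up to level $1$}, and we look for a contradiction.

We write $\langle\psi\rangle$ for the mean of $\psi$ on the circle $|z|=r$, and
we omit the variable $r$. The counting function of a divisor or a discrete set
$E$ is $N(E)$. For a meromorphic function $\varphi\not\equiv0$, we denote its
zero divisor by $v_\varphi$, and set $N_\varphi=N(v_\varphi)$ and
$N^{[k]}_\varphi=N(\min\{v_\varphi,k\})$. Jensen's formula reads
$$N_\varphi-N_{1/\varphi}=\langle\log|\varphi|\rangle+O(1).$$
If $\phi_1,\dots,\phi_k$ are entire, the characteristic function of the curve
they define satisfies
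$T_{(\phi_1:\dots:\phi_k)}\le\langle\log\max|\phi_i|\rangle+O(1)$, with equality
for a reduced representation. We set $T_\varphi=T_{(1:\varphi)}$ and
$$T=T_f+T_g .$$
Then $\log r=o(T)$. Estimates containing $o(T)$ are meant outside a set of $r$ of
finite measure. We use the following results (see \cite{Ru} for the first three).

\head{First Main Theorem.} $N_{\varphi-a}\le T_\varphi+O(1)$ \textit{for
nonconstant $\varphi$ and $a\in\C$.}

\head{Second Main Theorem.} \textit{For a linearly nondegenerate curve $F$ in
$\C P^k$ and hyperplanes $L_1,\dots,L_s$ in general position,
$(s-k-1)T_F\le\sum_j N^{[k]}_{(F,L_j)}+O(\log(rT_F))$ outside a set of finite
measure.}

\head{Lemma on the logarithmic derivative.} \textit{Let $u_1,\dots,u_k$ be
nonzero meromorphic functions with $T_{u_i/u_j}=O(T)$, and let $W$ denote the
Wronskian. Then
$\langle\log^+|W(u_1,\dots,u_k)/(u_1\cdots u_k)|\rangle=o(T)$.}

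\head{Second Main Theorem for small functions.} (K.~Yamanoi \cite{Ya})
\textit{Let $\varphi$ be a nonconstant meromorphic function. Let
$b_1,\dots,b_\ell$ be distinct meromorphic functions, one of which may be
$\infty$, with $T_{b_j}=o(T_\varphi)$ outside a set of finite measure. Then for
every $\epsilon>0$,
$$(\ell-2-\epsilon)T_\varphi\le\sum_{j=1}^\ell N^{[1]}_{\varphi-b_j}$$
outside a set $E$ with $\int_E d\log\log r<\infty$. Here $\varphi-\infty$ means
$1/\varphi$.}

\medskip
Fix reduced representations of $f$ and $g$ and linear forms defining the $H_j$.
Put
$$f_j=(f,H_j),\quad g_j=(g,H_j),\quad h_j=f_j/g_j,\quad E_j=f^{-1}(H_j),$$
$$\chi_j=N(E_j),\qquad c=q-n-1 .$$
The sets $E_j$ are pairwise disjoint, and the zeros and poles of $h_j$ lie in
$E_j$. Also $T_{h_i/h_j}\le T+O(1)$. By (c),
\begin{equation}\label{agree}
h_i=h_j\ne0,\infty\quad\text{on }E_k\qquad(k\ne i,j).
\end{equation}
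For a set $K$ of indices, put $Y_K=\bigcup_{j\notin K}E_j$. The Second Main
Theorem, applied to $f$ and to $g$ with the hyperplanes $H_j$, $j\notin K$, gives
\begin{equation}\label{smt}
(c-\#K)\,T\le 2n\,N(Y_K)+o(T).
\end{equation}
In particular $Y_K\neq\emptyset$ if $\#K<c$.

A \emph{relation} is a vector $(\lambda_j)$ with $\sum\lambda_jH_j=0$. It gives
$\sum\lambda_jf_j=\sum\lambda_jg_j=0$. Any $n+2$ indices are the exact support
of a relation. Any $n+1$ of the $f_j$, and any $n+1$ of the $g_j$, are linearly
independent.

We write $i\sim j$ if $h_i\equiv h_j$, and call the equivalence classes simply
\emph{classes}. Let $J$ be the set of those $j$ for which $h_j$ has neither zeros
nor poles. Since the $E_j$ are disjoint, every class with more than one element
lies in $J$.

\head{Lemma 2.1.} \textit{A class has at most $n$ elements. Two distinct classes
together have at most $n+1$ elements.}

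\head{Proof.} If $n+1$ of the $h_j$ coincide, then $f\equiv g$. Suppose that two
classes, with functions $h\not\equiv h'$, contain $n+2$ indices. Take a relation
supported on these indices, and let $P,P'$ be the parts of $\sum\lambda_jg_j$
coming from the two classes. Then $P+P'=hP+h'P'=0$, so $P=0$. But $P$ is a
nontrivial combination of at most $n$ of the $g_j$. \hfill$\square$

\section{Proof of Theorem 1}

We need three lemmas.

\head{Lemma 3.1.} \textit{Let $u_1,\dots,u_M$ $(M\ge2)$ be nonzero meromorphic
functions such that the quotients $u_i/u_j$ $(i\ne j)$ are nonconstant and have
characteristic $O(T)$. Let $Y,Z$ be disjoint discrete sets. Assume that:}

(i) \textit{the zeros and poles of the $u_i$ lie in $Z$, and at each point of
$Z$ the orders of $u_1,\dots,u_M$ take at most two values;}

(ii) \textit{$u_1=\dots=u_M$ on $Y$.}

\noindent\textit{Then, with $U=T_{(1/u_1:\dots:1/u_M)}$,}
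$$N(Y)\le\max\Big\{\frac{U}{M-1}+\frac{M-1}{4}N(Z),\ \frac{M-1}{2}N(Z)\Big\}+o(T).$$

\head{Proof.} Put $\delta_k=\lfloor k^2/4\rfloor$. For a set $I$ of indices, put
$L_I=W(u_i:i\in I)/\prod_{i\in I}u_i$. We first note that $L_I$ has poles only in
$Z$, of order at most $\delta_{\#I}$. Indeed, suppose that at a point of $Z$,
$a$ of the functions have order $\mu$ and the other $b$ have order $\nu$. Linear
combinations within each group raise the orders to at least $\mu,\mu+1,\dots$
and $\nu,\nu+1,\dots$. So the Wronskian has order at least
$$a\mu+b\nu+\binom a2+\binom b2-\binom{a+b}2=a\mu+b\nu-ab .$$

Next, let $(u_i)_{i\in I}$ be linearly independent, with $\#I=k\ge2$. We claim
that
\begin{equation}\label{A}
(k-1)N(Y)\le T_{(1/u_i)_{i\in I}}+\delta_{k-1}N(Z)+o(T).
\end{equation}
Say $I=\{1,\dots,k\}$, and put $\Delta=W(u_2-u_1,\dots,u_k-u_1)\not\equiv0$. The
$k-1$ functions $u_i-u_1$ all vanish on $Y$. Since
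$W(\phi\psi_2,\dots,\phi\psi_k)=\phi^{k-1}W(\psi_2,\dots,\psi_k)$, it follows
that $\Delta$ vanishes there to order at least $k-1$. Choose a meromorphic
function $\eta$ such that $(\eta/u_i)_{i\in I}$ is a reduced representation. It
has no zeros or poles outside $Z$. By multilinearity,
$$\Phi:=\frac{\eta\Delta}{u_1\cdots u_k}
=\sum_{i\in I}\pm\frac{\eta}{u_i}\,L_{I\setminus\{i\}} .$$
Hence $N_\Phi\ge(k-1)N(Y)$, $N_{1/\Phi}\le\delta_{k-1}N(Z)$ and
$\langle\log|\Phi|\rangle\le T_{(1/u_i)_{i\in I}}+o(T)$. Jensen's formula gives
\eqref{A}.

Now let $(u_i)_{i\in I}$ be a minimal linearly dependent family, with
$\#I=k+1$. The Wronskians of its subfamilies of size $k$ are nonzero constant
multiples of each other. So the curves $(u_i)_{i\in I}$ and
$(L_{I\setminus\{i\}})_{i\in I}$ differ by a constant diagonal matrix. Multiply
the second tuple by an entire function with divisor $\delta_kZ$. This makes it
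entire, and we obtain
\begin{equation}\label{B}
T_{(u_i)_{i\in I}}\le\delta_kN(Z)+o(T).
\end{equation}

If $u_1,\dots,u_M$ are linearly independent, the lemma follows from \eqref{A}.
Otherwise take a set $I$ of least cardinality $k+1$ such that $(u_i)_{i\in I}$ or
$(1/u_i)_{i\in I}$ is dependent. Then $2\le k\le M-1$. The hypotheses are
invariant under $u_i\mapsto1/u_i$, so we may assume that the first family is
dependent. Any $k$ of the $1/u_i$ are independent. Applying \eqref{A} to $k$ of
them with indices in $I$, and then \eqref{B}, we get
$$(k-1)N(Y)\le(\delta_k+\delta_{k-1})N(Z)+o(T)=\frac{k(k-1)}2N(Z)+o(T).$$
Thus $N(Y)\le\frac{M-1}2N(Z)+o(T)$. \hfill$\square$

\head{Lemma 3.2.} \textit{Let $s=q-\#J$, let $d\ge1$, and put $M=\binom{2d}d$.
Assume that $s-2d>d(M-1)$, and put $\theta=d(M-1)/(s-2d)<1$. Then}
$$c\le 2d+\frac{4nd}{(2-\theta)(M-1)} .$$

\head{Proof.} Let $K$ consist of $2d$ indices outside $J$. We apply Lemma 3.1 to
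the $M$ functions
$$u_I=\prod_{j\in I}h_j\qquad(I\subset K,\ \#I=d),$$
with $Y=Y_K$ and $Z=\bigcup_{j\in K}E_j$. If $j$ lies in exactly one of $I$ and
$I'$, then $u_I/u_{I'}$ has a zero or a pole in $E_j$, so it is nonconstant.
Condition (i) holds because the $E_j$ are disjoint, and (ii) follows from
\eqref{agree}. Since
$u_I^{-1}\prod_{j\in K}f_j=\prod_{j\in I}g_j\prod_{j\in K\setminus I}f_j$, we
have $U\le dT+O(1)$.

There are only finitely many sets $K$. So for each $r$ we may use the one formed
by the $2d$ indices outside $J$ with the smallest values $\chi_j(r)$. Then
$N(Z)\le\frac{2d}{s-2d}N(Y)$, and Lemma 3.1 gives
$$N(Y)\le\max\Big\{\frac{dT}{M-1}+\frac\theta2N(Y),\ \theta N(Y)\Big\}+o(T).$$
Hence $N(Y)\le\frac{2d}{(2-\theta)(M-1)}T+o(T)$, and we conclude by \eqref{smt}.
\hfill$\square$

\head{Lemma 3.3.} \textit{If $c\ge4$, then the quotients $h_i/h_j$ $(i,j\in J)$
generate, modulo constants, a group which is trivial or infinite cyclic.}

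\head{Proof.} The group is finitely generated and torsion free. If its rank were
at least $2$, there would be a set $K=\{i,j,k\}\subset J$ such that $h_i/h_k$ and
$h_j/h_k$ are multiplicatively independent modulo constants. Apply Lemma 3.1 to
the $L^2$ functions $(h_i/h_k)^a(h_j/h_k)^b$, $0\le a,b<L$, with $Y=Y_K$ and
$Z=\emptyset$. Here $U\le2LT+O(1)$, so $N(Y_K)\le\frac{2L}{L^2-1}T+o(T)$. For
large $L$ this contradicts \eqref{smt}. \hfill$\square$

\medskip
We turn to the theorem. Since we may discard hyperplanes, there are two cases to
consider.

\head{Case 1.} $q=2n+2$.

Let $S=\bigcup_jE_j$, viewed as a reduced divisor, and put $\sigma=N(S)$. By
\eqref{smt}, $\sigma\ge T/2+o(T)$. Let $D_j$ be the effective divisor
$\min\{v_{f_j},v_{g_j}\}-E_j$. For $i\not\sim j$, the function
$P_{ij}=f_ig_j-f_jg_i$ is not identically zero, and by (c)
\begin{equation}\label{div}
v_{P_{ij}}=S+D_i+D_j+R_{ij}\qquad\text{with }R_{ij}\ge0 .
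\end{equation}
By Jensen's formula, $N_{P_{ij}}\le T+O(1)$.

Fix $i\not\sim j$. List the other $2n$ indices class by class, and pair the
$k$-th with the $(k+n)$-th. By Lemma 2.1, we obtain a partition of all indices
into $n+1$ pairs of inequivalent ones. Summing over these pairs gives
$$(n+1)\sigma+\sum_kN(D_k)+N(R_{ij})\le(n+1)T+O(1).$$
On the other hand, $\min\{\mu,n\}+\min\{\nu,n\}\le(\min\{\mu,\nu\}-1)+(n+1)$. So
the Second Main Theorem gives
$(n+1)T\le\sum_kN(D_k)+(n+1)\sigma+o(T)$. Therefore
\begin{equation}\label{R}
N(R_{ij})=o(T)\qquad\text{for all }i\not\sim j .
\end{equation}

Suppose that $i\sim i'$ with $i'\ne i$, and take $j\not\sim i$. Then
$v_{f_i}=v_{g_i}$ and $P_{ij}=g_ig_j(h_{i'}-h_j)$. The last factor vanishes on
$E_i$, so $R_{ij}\ge E_i$. Hence
\begin{equation}\label{single}
\chi_i=o(T)\quad\text{if the class of $i$ has more than one element.}
\end{equation}
If there were at most four classes, Lemma 2.1 and $q=2n+2$ would force exactly
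four, each with $(n+1)/2>1$ elements. Then $\sigma=o(T)$ by \eqref{single}, which
is false. So there are $\ell\ge5$ classes. Let $1,\dots,\ell$ represent them. By
\eqref{single}, $\chi_1+\dots+\chi_\ell=\sigma+o(T)$.

For $j\le\ell$ consider the cross ratios
$$b_j=\frac{(h_j-h_1)(h_2-h_3)}{(h_j-h_3)(h_2-h_1)}
=\frac{P_{j1}P_{23}}{P_{j3}P_{21}} .$$
They are distinct, and $b_1=0$, $b_2=1$, $b_3=\infty$. For $j\ge4$ we have
$b_j-1=P_{j2}P_{13}/(P_{j3}P_{21})$. By \eqref{div} and \eqref{R}, the zeros,
poles and $1$-points of $b_j$ have counting function $o(T)$. So $T_{b_j}=o(T)$
by the Second Main Theorem. Put
$$x=\frac{g_1P_{23}}{g_3P_{21}},\qquad y=\frac{f_1P_{23}}{f_3P_{21}} .$$
A direct computation gives, for $j\ne3$,
$$x-b_j=\frac{g_jP_{13}P_{23}}{g_3P_{j3}P_{21}},\qquad
y-b_j=\frac{f_jP_{13}P_{23}}{f_3P_{j3}P_{21}},\qquad
y-x=\frac{P_{13}P_{23}}{f_3g_3P_{21}} .$$
Up to a combination of the divisors $R_{ab}$, the divisor of $x-b_j$ is
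$(v_{g_j}-D_j)-(v_{g_3}-D_3)$. Here $v_{g_j}-D_j$ is effective, with support
$E_j$. Hence $N^{[1]}_{x-b_j}=\chi_j+o(T)$ for all $j\le\ell$, including $j=3$.
In particular $\ell\,T_x\ge\sigma+o(T)\ge T/2+o(T)$, so the $b_j$ are small with
respect to $x$. The same holds for $y$. Yamanoi's theorem with $\epsilon=1/4$
now gives
$$\tfrac{11}4(T_x+T_y)\le2\sigma+o(T)$$
outside a set $E$ with $\int_Ed\log\log r<\infty$.

Up to a combination of the $R_{ab}$, the divisor of $y-x$ agrees with $S$
outside $E_3$. So $\sigma-\chi_3\le T_x+T_y+o(T)$, and therefore
$\frac{11}4(\sigma-\chi_3)\le2\sigma+o(T)$. Any of the $\ell$ representatives can
play the role of the index $3$. Summing over them gives
$\frac{11}4(\ell-1)\le2\ell$, which is false for $\ell\ge5$.

\head{Case 2.} $q\ge\frac32n+85$, so that $c\ge\frac n2+84$.

Suppose that $q-\#J\ge84$. Then Lemma 3.2 applies with $d=3$, $M=20$ and
$\theta\le19/26$. It gives $c\le6+\frac{312}{627}n<6+\frac n2$, which is false.
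Hence
\begin{equation}\label{J}
\#J\ge q-83>\tfrac32(n+1).
\end{equation}
By Lemma 2.1, three classes contain at most $\frac32(n+1)$ indices. So $J$
contains at least four classes.

Let $K$ be a set of representatives of five of them, or of all of them if there
are only four. Every element of the group generated by the $h_i/h_j$
$(i,j\in K)$ equals $1$ on $Y_K\ne\emptyset$. So the only constant in this group
is $1$. By Lemma 3.3, the group is generated by one nonconstant function $w$
without zeros and poles, and $w=1$ on $Y_K$. Thus
$$h_j=h\,w^{a_j}\qquad(j\in K),$$
where $h$ has no zeros or poles and the $a_j$ are distinct integers with minimum
$0$. Let $R$ be their maximum. Then $N(Y_K)\le T_w+O(1)$ and $R\,T_w\le T+O(1)$.

It suffices to prove that
\begin{equation}\label{goal}
4N(Y_K)\le T+o(T),
\end{equation}
because \eqref{smt} then gives $c\le\frac n2+5$. If $R\ge4$, then \eqref{goal} is
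clear.

So let $R=3$. Then $J$ consists of four classes $J_0,\dots,J_3$, with
$h_j=hw^a$ for $j\in J_a$. Replacing $w$ by $1/w$ and $h$ by $hw^3$ exchanges
$J_1$ and $J_2$. So by Lemma 2.1 we may assume that $\#J_1\le(n+1)/2$. After
changing the reduced representation of $f$, we may also assume that $h=1$.

Let $k$ be the element of $K\cap J_1$. Since $w$ is the quotient of the functions
of the classes $J_3$ and $J_2$, it equals $1$ on $E_k$ as well. Hence
\begin{equation}\label{w}
N(Y_K)+\chi_k\le T_w+O(1).
\end{equation}

By \eqref{J}, $\#(J\setminus J_1)>n+1$. Choose a relation $(\lambda_j)$ whose
support consists of $k$ and of $n+1$ indices in $J\setminus J_1$, and meets both
$J_0$ and $J_3$. Put $Q_a=\sum_{j\in J_a}\lambda_jg_j$. Then $Q_1=\lambda_kg_k$,
and $Q_0,Q_3\not\equiv0$. We have $\sum Q_a=\sum w^aQ_a=0$. Eliminating $Q_2$ and
dividing by $1-w$, we get
\begin{equation}\label{four}
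Q_0+wQ_0+wQ_1-w^2Q_3=0 .
\end{equation}
The functions $Q_0,Q_3$ are linear forms in $g$, and $Q_0,w^3Q_3$ are linear
forms in $f$. So $|Q_0Q_3|\max\{1,|w|^3\}$ is bounded by a constant times
$\|f\|\,\|g\|$. This gives
\begin{equation}\label{low}
3T_w+N_{Q_0}+N_{Q_3}\le T+O(1).
\end{equation}
We claim that
\begin{equation}\label{claim}
T_w\le N_{Q_0}+N_{Q_3}+2\chi_k+o(T).
\end{equation}

+) Assume that $\Omega=W(Q_0,wQ_0,wQ_1)\not\equiv0$. By \eqref{four},
$$\Omega=\pm W(Q_0,wQ_1,w^2Q_3)=\pm W(wQ_0,wQ_1,w^2Q_3).$$
Use the first expression where $|w|\ge1$ and the second where $|w|<1$. The lemma
on the logarithmic derivative gives
$$\langle\log|\Omega|\rangle\le
\langle\log|w^3Q_0Q_1Q_3|\rangle-\langle\log^+|1/w|\rangle+o(T).$$
That is, $N_\Omega\le N_{Q_0}+N_{Q_1}+N_{Q_3}-T_w+o(T)$. A zero of $Q_1$ of order
$\nu$ is a zero of $\Omega$ of order at least $\nu-2$. So
$N_\Omega\ge N_{Q_1}-2\chi_k$, and \eqref{claim} follows.

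+) Assume that $\Omega\equiv0$. Then there are constants $\alpha,\beta$ with
$$wQ_1=(\alpha+\beta w)Q_0,\qquad
w^2Q_3=\big((1+\alpha)+(1+\beta)w\big)Q_0 .$$
Since $w$ omits $0$ and $\infty$, the Second Main Theorem gives
$N^{[1]}_{w-a}\ge T_w+o(T)$ for every $a\ne0$. So $\chi_k\ge T_w+o(T)$ if
$\alpha\beta\ne0$, and $N_{Q_3}\ge T_w+o(T)$ if $(1+\alpha)(1+\beta)\ne0$. In
both cases \eqref{claim} holds. Otherwise $(\alpha,\beta)$ is $(0,-1)$ or
$(-1,0)$, so that $Q_0+Q_1=0$ or $Q_0+wQ_1=0$. This is a linear dependence among
the $g_j$, or among the $f_j$, with $j\in J_0\cup J_1$. It is impossible, because
$\#(J_0\cup J_1)\le n+1$.

This proves \eqref{claim}. By \eqref{low}, \eqref{claim} and \eqref{w},
$$T\ge4T_w-2\chi_k+o(T)\ge4N(Y_K)+o(T).$$
This is \eqref{goal}, and Theorem 1 is proved. \hfill$\square$

\section{Proof of Theorem 2}

By symmetry we may assume that $g$ is algebraically nondegenerate. Taking $C_0$
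large, we may also assume that $c\ge4$.

\head{Lemma 4.1.} $\#J\le n+2$.

\head{Proof.} Suppose that $1,\dots,n+3\in J$. By Lemma 3.3 we can write
$h_j=\kappa_jhw^{a_j}$ for these $j$. Here the $\kappa_j$ are nonzero constants,
$h$ and $w$ have no zeros or poles, and $a_1\le\dots\le a_{n+3}$ are integers.
A constant quotient $h_i/h_j$ equals $1$, because $Y_{\{i,j\}}\ne\emptyset$. So
Lemma 2.1 shows that $w$ is nonconstant and that $a_2<a_{n+2}$.

Let $\lambda,\lambda'$ be a basis of the relations among $H_1,\dots,H_{n+3}$. By
general position, all $2\times2$ minors of the matrix with rows
$\lambda,\lambda'$ are nonzero. For $t\in\C^*$, consider the matrix with the four
rows
$$(\lambda_j),\quad(\lambda'_j),\quad(\lambda_j\kappa_jt^{a_j}),\quad
(\lambda'_j\kappa_jt^{a_j}).$$
Expand its minor on the columns $1,2,n+2,n+3$ along the last two rows. Exactly
one term has degree $a_{n+2}+a_{n+3}$ in $t$, and this term is nonzero. So for
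all but finitely many $t$, the linear forms $\sum\lambda_j\kappa_jt^{a_j}H_j$ and
$\sum\lambda'_j\kappa_jt^{a_j}H_j$ are independent. They then define a subspace
$\Pi_t\subset\C P^n$ of codimension $2$. The union of these subspaces lies in a
hypersurface.

The equations $\sum\lambda_jf_j=\sum\lambda'_jf_j=0$ say that
$g(z)\in\Pi_{w(z)}$ for all $z$ outside a discrete set. So $g$ is algebraically
degenerate, a contradiction. \hfill$\square$

\medskip
By Lemma 4.1, $s=q-\#J\ge c-1$. Let $d$ be the least integer for which
$M=\binom{2d}d$ satisfies $M-1\ge\sqrt n$. Then $M\le4(\sqrt n+1)$ and
$d\le\log_2M=O(\log n)$. If $C_0$ is large enough, we have
$$c>d(4\sqrt n+5)+1 .$$
Then $s-2d>d(M-1)$, and Lemma 3.2 gives $c\le2d+4d\sqrt n$. This contradiction
proves Theorem 2. \hfill$\square$

\section{Proof of Theorem 3}

We use two classical facts.

\head{Chebotarev's theorem.} (see \cite{Ta}) \textit{If $p$ is prime and $\zeta$
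is a primitive $p$-th root of unity, then every minor of the matrix
$(\zeta^{ij})_{0\le i,j<p}$ is nonzero.}

\head{Partition theorem.} (see \cite{Ed}) \textit{Let a finite list of vectors be
given. If every sublist has at most twice as many members as the dimension of its
span, then the list splits into two linearly independent lists.}

\medskip
Let $t$ be an indeterminate and put $\tau=t+t^{-1}$. Let $\mathcal S_k$ be the
space of polynomials in $\tau$ of degree less than $k$. Put
$$\mathcal I=\operatorname{span}\{t^i:|i|<p\},\qquad
\mathcal A=t^{-p}\mathcal S_v,\qquad \mathcal B=t^p\mathcal S_u,$$
$$\mathcal V=\mathcal I\oplus\mathcal A\oplus\mathcal B
=\operatorname{span}\{t^i:-p-v<i<p+u\}.$$
Let $\Theta$ be the linear map on $\mathcal V$ which is the identity on
$\mathcal I$, multiplication by $t^{2p}$ on $\mathcal A$, and multiplication by
$t^{-2p}$ on $\mathcal B$. Its image is
$\mathcal I\oplus t^p\mathcal S_v\oplus t^{-p}\mathcal S_u$, so it is injective.
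For every $G\in\mathcal V$, we have $\Theta G=G$ at the points where $t^{2p}=1$.
Moreover $\Theta$ is the identity on
$\mathcal S_{p+u}=\mathcal S_p\oplus(t^p+t^{-p})\mathcal S_u$.

The $2p$-th roots of unity other than $\pm1$ form $p-1$ pairs
$\{\zeta,\zeta^{-1}\}$. Choose a set $\Gamma$ of $2u$ primitive $p$-th roots of
unity which is closed under inversion. Then $\Gamma\cup(-\Gamma)$ takes up $2u$
pairs. Since $3v+5u\le p-1$, we can choose $3v+3u$ further pairs
$\{\zeta_j,\zeta_j^{-1}\}$. Put $\tau_j=\zeta_j+\zeta_j^{-1}$. Using each
$\tau_j$ once, we form a list of elements of $\mathcal V$ consisting of five
families:

\smallskip
$A$: \ $3v$ elements $t^{-p}(\tau-\tau_j)^{v-1}$;

$B$: \ $u$ elements $t^{p}(\tau-\tau_j)^{u-1}$;

$C$: \ $2u$ elements $(\tau-\tau_j)^{p+u-1}$;

$D$: \ the $4u$ elements $t^{1-p}(t-\zeta)^{2p-2}$, $\zeta\in\Gamma\cup(-\Gamma)$;

$O$: \ the monomials $t^i$, $-p<i<p-2u$, each taken twice.

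\smallskip
\noindent The list has $q=4p-2+3u+3v=n+1+u$ members $G_1,\dots,G_q$. Their zero
sets in $\C^*$ are pairwise disjoint, and consist of $2p$-th roots of unity
different from $1$. Moreover
\begin{equation}\label{eigen}
\Theta G_j=t^{2p\epsilon_j}G_j,
\end{equation}
where $\epsilon_j=1$ on $A$, $\epsilon_j=-1$ on $B$, and $\epsilon_j=0$ on the
other families.

\head{Lemma 5.1.} \textit{Delete any $v$ members of $A$ from the list. Then every
proper subspace $F$ of $\mathcal V$ contains at most $2\dim F$ of the remaining
members.}

\head{Proof.} Let $\alpha\le2v$, $\beta\le u$, $\gamma\le2u$, $\delta\le4u$ be
the numbers of remaining members of $A,B,C,D$ which lie in $F$. Let $\pi$ be the
projection of $\mathcal V$ which deletes the monomials of $O$ that lie in $F$.
Let $X$ be the set of exponents $|i|<p$ which are not deleted. It contains
$\Lambda=\{p-2u,\dots,p-1\}$. Put $\rho=\dim\pi(F)$. Since $\ker\pi\subset F$, we
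have $\rho<\#X+u+v$, and we must show that
\begin{equation}\label{rank}
\alpha+\beta+\gamma+\delta\le2\rho .
\end{equation}

Write $\rho=\rho_1+\rho_2$, where $\rho_1$ is the dimension of the image of $F$
in $\mathcal V/\mathcal I$, and $\rho_2=\dim\pi(F\cap\mathcal I)$. The
coefficient of $t^i$ in a member of $D$ is
$\binom{2p-2}{p-1+i}(-\zeta)^{p-1-i}$. The Vandermonde determinant on the
consecutive exponents $\Lambda$ therefore gives
\begin{equation}\label{rho2}
\rho_2\ge\min\{\delta,2u\}\ge\delta/2 .
\end{equation}

Identify $\mathcal V/\mathcal I$ with $\mathcal S_v\oplus\mathcal S_u$. The
families $A$, $B$, $C$ map into $\mathcal S_v\oplus0$, into
$0\oplus\mathcal S_u$, and into the diagonal copy of $\mathcal S_u$,
respectively. Any two of these three subspaces meet in $0$. The leading
coefficients in $\tau$ again form Vandermonde matrices. So any $v$ members of
$A$, the $u$ members of $B$, and any $u$ members of $C$ are independent modulo
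$\mathcal I$. Hence $\rho_1$ is at least the sum of any two of the numbers
$\min\{\alpha,v\}$, $\beta$, $\min\{\gamma,u\}$.

Suppose that $\rho_1<u+v$. If $\alpha\ge v$, then $\gamma<u$, and
$2\rho_1\ge(v+\beta)+(v+\gamma)$. If $\alpha<v$, then
$2\rho_1\ge\alpha+\beta+2\min\{\gamma,u\}$. In both cases
$2\rho_1\ge\alpha+\beta+\gamma$, and \eqref{rank} follows from \eqref{rho2}.

So let $\rho_1=u+v$, and put $y=\alpha+\beta+\gamma-2(u+v)\le u$. By
\eqref{rho2} we may assume that $y\ge1$. Now \eqref{rank} reads
$2\rho_2\ge\delta+y$.

+) If $y\le\delta\le4u-y$, this follows from $\rho_2\ge\min\{\delta,2u\}$.

+) Let $\delta<y$. From $\alpha\le2v$, $\beta\le u$, $\gamma\le2u$ we get
$\alpha\ge v$ and $\gamma\ge u+y$. In particular $\mathcal A\subset F$. A
nontrivial combination of members of $C$ has degree at least $p-u$ in $\tau$, by
Vandermonde. So it contains a monomial $t^i$ with $i\ge p-u$. Such a monomial is
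not deleted by $\pi$ and does not occur in $\mathcal A$. Hence
$\rho\ge v+\gamma\ge u+v+y$, and $2\rho_2\ge2y>\delta+y$.

+) Let $\delta=4u-e$ with $0\le e<y$. For at least $2u-e$ elements
$\zeta\in\Gamma$, the two members of $D$ belonging to $\pm\zeta$ lie in $F$. Then
so do their even and odd parts. Choose $X'$ with $\Lambda\subset X'\subset X$ and
$\#X'=\min\{\#X,3u-e\}$. It contains at most $u+(u-e)=2u-e$ exponents of each
parity. Exponents of the same parity in $X'$ are distinct modulo $p$. By
Chebotarev's theorem, $F\cap\mathcal I$ projects onto
$\operatorname{span}\{t^i:i\in X'\}$. So $\rho_2\ge\#X'$. Since $\rho_2<\#X$, this
gives $\rho_2\ge3u-e$. Hence $2\rho_2\ge\delta+2u-e\ge\delta+y$.
\hfill$\square$

\medskip
We now bring the list into general position with the help of a second
indeterminate $z$. Put
$$\mathcal W=\mathcal V\oplus z\mathcal V\oplus z^2\mathcal A .$$
Then $\dim\mathcal W=2(2p-1+u+v)+v=n+1$. Let $r_j(z)$ be a polynomial of degree
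at most $2$ if $G_j$ belongs to $A$, and of degree at most $1$ otherwise. Then
$r_jG_j\in\mathcal W$.

\head{Lemma 5.2.} \textit{For generic $r_1,\dots,r_q$, any $n+1$ of the elements
$r_jG_j$ form a basis of $\mathcal W$.}

\head{Proof.} For each choice of $n+1$ members, the determinant is a polynomial
in the coefficients of the $r_j$. It suffices to find one point at which it does
not vanish. Only $u$ members are left out, so we can set aside $v$ chosen members
of $A$. They form a basis of $\mathcal A$. By Lemma 5.1 and the partition theorem,
the other $2\dim\mathcal V$ chosen members split into two bases of $\mathcal V$.
Take $r_j=1$ on the first, $r_j=z$ on the second, and $r_j=z^2$ on the basis of
$\mathcal A$. \hfill$\square$

\medskip
Fix $r_j$ as in Lemma 5.2, nonconstant and pairwise without common zeros. Extend
$\Theta$ to $\mathcal W$ by $\Theta(z^kG)=z^k\Theta G$, and substitute
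$$t=\exp\big(r_1(z)\cdots r_q(z)\big).$$
This function is transcendental over $\C(z)$. So $\mathcal W$ and
$\Theta\mathcal W$ become spaces of entire functions of dimension $n+1$, and both
contain $1$. For a basis $e_0,\dots,e_n$ of $\mathcal W$, put
$$g=(e_0:\dots:e_n),\qquad f=(\Theta e_0:\dots:\Theta e_n).$$
These are reduced representations of linearly nondegenerate holomorphic curves.

Define $H_j$ by $(g,H_j)=r_jG_j$. By Lemma 5.2, the $H_j$ are in general
position. By \eqref{eigen}, $(f,H_j)=t^{2p\epsilon_j}(g,H_j)$. This gives (a)
with $l=+\infty$. It also shows that $f\not\equiv g$, since the $\epsilon_j$ are
not all equal.

At a zero of any $r_j$ we have $t=1$, so no $G_k$ vanishes there. The $r_j$ have
pairwise no common zeros, and neither do the $G_j$. This gives (b). Finally,
$t^{2p}=1$ at every zero of every $r_jG_j$, and this gives (c). For $m>1$,
compose $f$ and $g$ with a projection $\C^m\to\C$. Theorem 3 is proved.
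\hfill$\square$

\head{Proof of the Corollary.} The upper bound is Theorem 1. For the lower bound,
let $n$ be large. By the prime number theorem there is a prime $p$ with
$\frac8{37}n+13\le p\le(\frac8{37}+o(1))n$. Write $n+3-4p=5u+3k$ with integers
$u$ and $0\le k\le4$, and put $v=u+k$. Then $n=4p+2u+3v-3$, $u\le n/37$ and
$u=(\frac1{37}-o(1))n$. Also $3v+5u\le8u+12\le p-1$. So Theorem 3 gives
$q(n)>n+1+u$. \hfill$\square$

\end{document}
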